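\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\ZZ_{\ge0}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Pf}{Pf}
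\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title{Principal subspaces for odd orthogonal affine algebras at nonintegral levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Milas recently showed that the principal subspace of the simple affine vertex algebra of $\so_{2\ell+1}$ has nontrivial relations at the admissible levels of denominator two. They determined these relations for $\ell=2$. Here, we determine them for every rank, every such level and every irreducible ordinary module. The relations are powers of $\lceil\ell/2\rceil$ central fields built from Pfaffians, each behaving like a root current of an integrable $\widehat{\mathfrak{sl}}_2$-module. It follows that the vacuum principal subspace is classically free, that its $C_2$-algebra is a complete intersection and that all the characters factor into Andrews--Gordon series. At the remaining nonintegral levels, there are no relations.
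\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $\g$ be a simple Lie algebra and let $\n$ be the span of its positive root vectors. The principal subspace of a highest-weight $\widehat{\g}$-module is the subspace generated from the highest-weight vector by $\n[t,t^{-1}]$. Feigin and Stoyanovsky \cite{FS} introduced these subspaces for integrable modules. They discovered that for $\sltwo$, a single power of a single current accounts for almost all the relations and that the characters are the sum sides of the Andrews--Gordon identities \cite{And}. Finding the relations and the character of a principal subspace has been a standard problem ever since, see for instance \cite{But,CLM,CapLM,Geo}.

A closely related problem concerns Li's filtration \cite{LiAb}. The associated graded of a vertex algebra is a quotient of the arc algebra of its $C_2$-algebra. One says that the vertex algebra is classically free when the two coincide \cite{vEH}. This property is delicate. For example, Arakawa and Dai \cite{AD} have shown that it fails for $\mathfrak{sl}_3$ at the boundary admissible level $-\frac94$, the first discrepancy for its subregular reduction occurring at conformal weight $\frac{45}{2}$.

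\subsection{The state of the art}

At nonintegrable levels, the root currents are no longer nilpotent and it is not obvious that there are any relations at all. This was settled for admissible vacuum modules by Li and Milas \cite{LM}. They proved that relations occur precisely at denominator two in types $B$, $C$ and $F_4$, and at denominator three in type $G_2$.

Much less is known about what the relations are. Classical freeness and a character formula are proved in \cite{LM} for $B_2=C_2$ at all denominator-two levels and for $G_2$ at level $-\frac53$. A character formula is also obtained there for $C_3$ at level $-\frac12$, while classical freeness is shown to fail for $C_n$, $n\ge4$, at the same level. This leaves the second series of unbounded rank,
\begin{equation}\label{eq:levels}
 \g=\so_{2\ell+1},\qquad k=j-\ell+\tfrac32,\quad j\in\NN.
\end{equation}
For $\ell\ge3$, one relation is known, namely the singular vector of Per\v{s}e \cite{Per}. To the best of our knowledge, the remaining relations, the $C_2$-algebra and the character have not been determined for any of these levels, and classical freeness is open. We resolve these questions here, for all the irreducible ordinary modules at once.

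\subsection{Results}

Let $\g=\so_{2\ell+1}$, with $\ell\ge2$, and put $m=\lceil\ell/2\rceil$. Let $N$ be the universal affine vertex algebra of $\n$. For an irreducible ordinary module of the simple affine vertex algebra $L_k(\g)$, with highest weight $\lambda$, the principal subspace $W(\lambda)$ is a quotient of $N$. We construct explicit central vectors $Z_1,\dots,Z_m\in N$ whose symbols $F_1,\dots,F_m\in S(\n)$ are Pfaffians or sums of products of two Pfaffians. Their fields on $N$ are power series $Z_i(z)=\sum_{n\ge0}Z_{i,n}z^n$. For the levels \eqref{eq:levels}, we attach integers $j_i$ and $a_i$ to $j$ and $\lambda$ in \eqref{eq:data} below. Our main result is the following presentation.
\begin{enumerate}[label=(M\arabic*),leftmargin=*]
\item\label{M1} At the levels \eqref{eq:levels}, the relations of $W(\lambda)$ are generated by the coefficients of the $Z_i(z)^{j_i+1}$ together with the $Z_{i,0}^{j_i+1-a_i}$, for $i=1,\dots,m$.
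\end{enumerate}
The relation $Z_1(z)^{j+1}=0$ is Per\v{s}e's. The proof of \ref{M1} also controls the associated graded, which gives our second result.
\begin{enumerate}[label=(M\arabic*),leftmargin=*,start=2]
\item\label{M2} At these levels, $W(0)$ is classically free and its $C_2$-algebra is the complete intersection $S(\n)/(F_1^{j_1+1},\dots,F_m^{j_m+1})$. The character of every $W(\lambda)$ is an explicit infinite product multiplied by $m$ Andrews--Gordon series.
\end{enumerate}
The same method shows that nothing else happens at nonintegral levels.
\begin{enumerate}[label=(M\arabic*),leftmargin=*,start=3]
\item\label{M3} If $k\notin\ZZ$ is not of the form \eqref{eq:levels}, then $W(\lambda)\cong N$.
\end{enumerate}
For $\lambda=0$, \ref{M3} at admissible levels and \ref{M1} and \ref{M2} for $\ell=2$ are due to Li and Milas \cite{LM}. We make no claims about integral levels.

The proof inverts the highest-root current, which splits off free fields and lowers the rank by two. This is a vertex-algebraic version of the cascade used by Joseph and Kostant to study $S(\n)$ \cite{Jos,Kos}. It is also the mechanism behind inverse quantum hamiltonian reduction \cite{Ada,Sem}; see \cite{ADS} for a general theory of such localisations. Localising only determines the relations up to torsion. To exclude torsion, we prove that $N$ is free over a large central subalgebra. The idea of deducing such a freeness statement from the dimensions of jet schemes is that of Eisenbud and Frenkel \cite[Appendix]{Mus}.

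\subsection{Outline}

Section~\ref{sec:prelim} fixes conventions, recalls the rank-one results that we need and constructs the $Z_i$. The freeness theorem is proved in Section~\ref{sec:free}. Section~\ref{sec:loc} analyses the localisation, the main step being that Per\v{s}e's relation descends to the smaller algebra (Proposition~\ref{prop:descent}). We combine these ingredients in Section~\ref{sec:main}, where \ref{M1}, \ref{M2} and \ref{M3} appear as Theorem~\ref{thm:main}, Corollary~\ref{cor:char} and Proposition~\ref{prop:generic}. Section~\ref{sec:ex} gives examples.

\section{Principal subspaces and central vectors}\label{sec:prelim}

\subsection{Conventions}

Let $I=\{1,\dots,\ell,0,\bar\ell,\dots,\bar1\}$, with $\bar0=0$ and $\bar{\bar a}=a$. Equip $\CC^I$ with the form $(u_a,u_b)=\delta_{a\bar b}$. Then $\g=\so_{2\ell+1}$ is spanned by the $X_{ab}=-X_{ba}$, where $X_{ab}u_c=\delta_{b\bar c}u_a-\delta_{a\bar c}u_b$. The brackets are
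\begin{equation}\label{eq:bracket}
 [X_{ab},X_{cd}]=\delta_{b\bar c}X_{ad}-\delta_{a\bar c}X_{bd}-\delta_{b\bar d}X_{ac}+\delta_{a\bar d}X_{bc}.
\end{equation}
The weight of $X_{ab}$ under the diagonal Cartan subalgebra $\h$ is $\eps_a+\eps_b$, where $\eps_{\bar a}=-\eps_a$ and $\eps_0=0$. The subalgebra $\n$ is spanned by the $X_{ab}$ and $X_{a\bar b}$, with $1\le a<b\le\ell$, and the $X_{a0}$, with $1\le a\le\ell$.

Levels are measured with respect to the form $\frac12\tr$, which is the usual normalisation when $\ell\ge2$. For the purposes of induction, we also allow $\ell=1$, where level $k$ means level $2k$ for $\widehat{\mathfrak{sl}}_2$, and $\ell=0$, where $\g=0$. We write $X(n)=X\otimes t^n$ and $X(z)=\sum_nX(n)z^{-n-1}$.

Throughout, $k\notin\ZZ$ and $M$ is a highest-weight $\widehat\g$-module of level $k$, not necessarily irreducible. Its highest-weight vector $v$ has a dominant integral $\h$-weight $\lambda=\sum_a\lambda_a\eps_a$. Thus $\lambda_1\ge\dots\ge\lambda_\ell\ge0$ and the $\lambda_a$ are either all in $\ZZ$ or all in $\ZZ+\frac12$. Every irreducible ordinary $L_k(\g)$-module is of this form.

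Let $N=U(t^{-1}\n[t^{-1}])\vac\subset V^k(\g)$. This vertex subalgebra is preserved by $(\h\oplus\n)[t]$, and neither it nor this action depends on $k$. Since $\n[t]v=0$, there is a unique homomorphism of $\n[t,t^{-1}]$-modules
\begin{equation}
 \rho\colon N\longrightarrow M,\qquad \rho(\vac)=v.
\end{equation}
Its image is the principal subspace of $M$.

The fields $X_{1b}(z)$, $b\ne1,\bar1$, commute with one another. We set
\begin{equation}
 Q(z)=\sum_{b\ne1,\bar1}X_{1b}(z)X_{1\bar b}(z).
\end{equation}

\begin{theorem}[{\cite[Thm.~3.3]{Per}}]\label{thm:perse}
For $\ell\ge2$ and $k=j-\ell+\frac32$ with $j\in\NN$, the vector of $V^k(\g)$ whose field is $Q(z)^{j+1}$ is singular. Hence $Q(z)^{j+1}$ vanishes on every $L_k(\g)$-module.
\end{theorem}

\subsection{Rank one}

Given a power series $x(z)=\sum_{n\ge0}x_nz^n$ with commuting coefficients and integers $0\le a\le j$, let $\ida_{j,a}(x)$ denote the ideal generated by the coefficients of $x(z)^{j+1}$ and by $x_0^{j+1-a}$. We shall need the Andrews--Gordon series
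\begin{equation}
 G_{j,a}(y;q)=\sum_{n_1\ge\dots\ge n_j\ge0}
 \frac{y^{n_1+\dots+n_j}\,q^{n_1^2+\dots+n_j^2+n_{j-a+1}+\dots+n_j}}{(q;q)_{n_1-n_2}\cdots(q;q)_{n_{j-1}-n_j}(q;q)_{n_j}},\qquad G_{0,0}=1.
\end{equation}
Let $E$ be the positive root vector of $\sltwo$. A smooth $\widehat{\mathfrak{sl}}_2$-module of level $j\in\NN$ on which $E(z)^{j+1}=0$ is an $L_j(\sltwo)$-module. It is therefore a direct sum of the irreducible integrable modules $L_{j,a}$, whose highest weights are $a=0,\dots,j$ \cite{DLM}.

\begin{theorem}[\cite{FS,CapLM,CLM}]\label{thm:FS}
Put $x_n=E(-n-1)$. The annihilator in $\CC[x_0,x_1,\dots]$ of the highest-weight vector of $L_{j,a}$ is $\ida_{j,a}(x)$. If $x_n$ is counted by $yq^{n+1}$, then the Hilbert series of the quotient is $G_{j,a}(y;q)$.
\end{theorem}

\subsection{Pfaffian vectors}

Fix $1\le i\le m=\lceil\ell/2\rceil$ and put $p=2i-1$ and $I_p=I\setminus\{1,\dots,p,\bar1,\dots,\bar p\}$. For $1\le a\le p$, let $\Pf_a$ be the Pfaffian of the matrix $(X_{cd})$ with $c,d\in\{1,\dots,p\}\setminus\{a\}$. For $b\in I_p$, the Pfaffian with indices $1,\dots,p,b$ is then
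\begin{equation}
 P_b=\sum_{a=1}^p(-1)^{a+1}\Pf_a\,X_{ab}\in S(\n).
\end{equation}
Let $\pi_b\in N$ be obtained by replacing each $X$ in $P_b$ with $X(-1)$ and acting on $\vac$. There is no ordering ambiguity, since the factors of each term commute. We define
\begin{equation}
 \begin{aligned}
 F_i&=\sum_{b\in I_p}P_bP_{\bar b}, & Z_i&=\sum_{b\in I_p}(\pi_b)_{(-1)}\pi_{\bar b} &&\text{if }p<\ell,\\
 F_i&=P_0, & Z_i&=\pi_0 &&\text{if }p=\ell.
 \end{aligned}
\end{equation}
In particular, the field of $Z_1$ is $Q(z)$ when $\ell\ge2$. The conformal weight $d_i$ and the $\h$-weight $\mu_i$ of $Z_i$, together with the integers $j_i$ and $a_i$ appearing in \ref{M1}, are as follows:
\begin{equation}\label{eq:data}
 \begin{array}{c|cccc}
 & d_i & \mu_i & j_i & a_i\\ \hline
 2i\le\ell & 2i & 2(\eps_1+\dots+\eps_{2i-1}) & j & \lambda_{2i-1}-\lambda_{2i}\\
 2i-1=\ell & i & \eps_1+\dots+\eps_\ell & 2j+1 & 2\lambda_\ell
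 \end{array}
\end{equation}

\begin{lemma}\label{lem:central}
The vector $Z_i$ is annihilated by $\n[t]+t\h[t]$. In particular, it is central in $N$.
\end{lemma}
\begin{proof}
Let $\mathfrak l\oplus\mathfrak r$ be the parabolic subalgebra stabilising the span of $u_1,\dots,u_p$, with $\mathfrak l=\mathfrak{gl}_p\oplus\so(\CC^{I_p})$. The nilradical $\mathfrak r$ is spanned by the $X_{aa'}$, which are central in $\mathfrak r$, and the $X_{ac}$, where $1\le a,a'\le p$ and $c\in I_p$. By \eqref{eq:bracket}, we have
\[
 X_{a'c}(n)\pi_b=\delta_{c\bar b}\sum_{a=1}^p(-1)^{a+1}\Pf_a\,X_{aa'}(n-1)\vac,\qquad n\ge0,
\]
where $\Pf_a$ is evaluated on $(-1)$-modes. This clearly vanishes for $n\ge1$. For $n=0$, it is a Pfaffian with a repeated index, so it vanishes too. Hence $\mathfrak r[t]\pi_b=0$ and $\pi_b$ is central in the vertex algebra generated by $\mathfrak r$.

Now take $y\in\mathfrak l$ and $n\ge1$. The commutator $[y(n),X_{aa'}(-1)]$ is a nonnegative mode of a central element of $\mathfrak r$, while $y(n)X_{ab}(-1)\vac=0$. Thus $y(n)\pi_b=0$. Under the $y(0)$, the $\pi_b$ span the tensor product of the determinant representation with $\CC^{I_p}$. It follows that
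\[
 y(n)(\pi_b)_{(-1)}\pi_{\bar b}=(y(0)\pi_b)_{(n-1)}\pi_{\bar b}=0,\qquad n\ge1,
\]
and that $Z_i$ is invariant under $[\mathfrak l,\mathfrak l]$. So $Z_i$ is annihilated by $\mathfrak r[t]+[\mathfrak l,\mathfrak l]+t\mathfrak l[t]$, which contains $\n[t]+t\h[t]$.
\end{proof}

The field of $Z_i$ on $N$ is therefore a power series $Z_i(z)=\sum_{n\ge0}Z_{i,n}z^n$, whose coefficients commute with one another and with $\n[t,t^{-1}]$.

\section{A freeness theorem}\label{sec:free}

In this section, $\ell\ge2$. The associated graded of $N$, for the Poincar\'e--Birkhoff--Witt filtration, is the polynomial algebra $S$ in the symbols $X_{ab,n}$ of the $X_{ab}(-n-1)$, where $X_{ab}\in\n$ and $n\ge0$. For $F\in S(\n)$, define $F_{(n)}\in S$ to be the coefficient of $z^n$ after substituting $\sum_nX_{ab,n}z^n$ for each $X_{ab}$. Then $Z_{i,n}$ raises the filtration degree by at most $d_i$ and acts on $S$ as multiplication by $F_{i,n}=(F_i)_{(n)}$.

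We start by degenerating the $F_i$ to polynomials in disjoint sets of variables.

\begin{lemma}\label{lem:initial}
There are integer weights on the root vectors of $\n$ for which the parts of highest weight of the $F_i$ are
\begin{equation}\label{eq:initial}
 \begin{aligned}
 \ini F_1&=2X_{12}X_{1\bar2}+X_{10}^2,\\
 \ini F_i&=\pm2X_{i,\ol{2i}}\prod_{a=1}^iX_{a,2i+1-a}\prod_{a=1}^{i-1}X_{a,2i-a} &&(2\le i\le\ell/2),\\
 \ini F_m&=\pm X_{m0}\prod_{a=1}^{m-1}X_{a,2m-a} &&(\ell=2m-1).
 \end{aligned}
\end{equation}
No variable occurs in two of these polynomials, and all but the first are squarefree monomials.
\end{lemma}
\begin{proof}
Give $X_{ab}$ the weight $(b-a)^2$, for $1\le a<b\le\ell$. Since $ad+bc<ac+bd<ab+cd$ when $a<b<c<d$, the unique term of highest weight in a Pfaffian of these variables is the nested one. It pairs the smallest index with the largest, and so on inwards. In any monomial of any $F_i$, these variables contribute a total weight in the range $[0,C)$, where $C=\ell^3$.

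Give $X_{i,\ol{2i}}$ the weight $(\ell-i)C$, for $2\le i\le\ell/2$. Give $X_{1\bar2}$ the weight $-2C-1$ and every other $X_{a\bar b}$ the weight $-3C$. Finally, give each $X_{a0}$ the weight $-C$, except that $X_{m0}$ has weight $0$ when $\ell$ is odd.

The two displayed terms of $F_1$ have weight $-2C$ and the others have smaller weight. For $2\le i\le\ell/2$, each monomial of $F_i$ contains either one factor $X_{a\bar b}$, with $a\le2i-1<b$, or two factors of the form $X_{a0}$. The variable $X_{i',\ol{2i'}}$ can thus only occur if $i'\ge i$. The terms of highest weight are therefore among those containing $X_{i,\ol{2i}}$. Its coefficient is $\pm2P_{2i}\Pf_i$, and taking nested terms gives \eqref{eq:initial}. When $\ell=2m-1$, the terms of highest weight in $F_m$ are similarly among those of $\pm\Pf_mX_{m0}$.

The last assertion follows by comparing the sums $a+b$ for the variables $X_{ab}$ in \eqref{eq:initial}. They are $3$ for $F_1$, they are $2i+1$ and $2i$ for $F_i$, and the sum is $2m$ in the last line.
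\end{proof}

\begin{proposition}\label{prop:free}
The elements $X_{12,0}$ and $F_{i,n}$, for $1\le i\le m$ and $n\ge0$, are algebraically independent and $S$ is free over the algebra that they generate. Likewise, $N$ is free over the polynomial algebra $\CC[X_{12}(-1),Z_{i,n}]$. A basis is obtained by lifting any homogeneous basis for $S$.
\end{proposition}
\begin{proof}
Fix $r\ge0$ and work with jets modulo $z^{r+1}$. We first show that the equations $X_{12,0}=0$ and $(\ini F_i)_{(n)}=0$, for $n\le r$, define a locus of codimension $m(r+1)+1$. Because the variables are disjoint, we may treat each $i$ separately.

A product of distinct variables vanishes modulo $z^{r+1}$ exactly when their orders of vanishing add up to at least $r+1$. This locus has codimension $r+1$. For $i=1$, we consider the solutions of $2xy+u^2=0$ modulo $z^{r+1}$ for which $x$ has order $c\ge1$. If $c\le r$, then $u$ has order at least $\lceil c/2\rceil$ and $y$ is determined modulo $z^{r+1-c}$. The codimension is then $c+\lceil c/2\rceil+(r+1-c)\ge r+2$. If $x=0$ modulo $z^{r+1}$, the codimension is $r+1+\lceil(r+1)/2\rceil\ge r+2$. This proves the claim.

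Give $X_{ab,n}$ the weight of $X_{ab}$ from Lemma~\ref{lem:initial}. The initial form of $F_{i,n}$ is then $(\ini F_i)_{(n)}$. Passing from a homogeneous ideal to its initial ideal preserves dimension. Hence $X_{12,0}$ and the $F_{i,n}$, with $n\le r$, also define a locus of codimension $m(r+1)+1$, and so they form a regular sequence.

As $r$ is arbitrary, we have a homogeneous regular sequence in $S$. Since $S$ is positively graded by conformal weight, with finite-dimensional graded pieces, the assertions about $S$ follow. Those about $N$ follow by induction on the filtration degree.
\end{proof}

\section{Inverting the highest-root current}\label{sec:loc}

We continue to assume that $\ell\ge2$. Let $e=X_{12}$ be the highest-root vector, $h$ its coroot and $\g_r$ the eigenspace of $\ad h$ with eigenvalue $r$. With $I'=I\setminus\{1,2,\bar1,\bar2\}$, the space $\g_1$ has basis $\{X_{1b},X_{2b}:b\in I'\}$ and $\m=\g_1\oplus\CC e$ is a Heisenberg algebra:
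\begin{equation}
 [X_{1b},X_{2c}]=-\delta_{b\bar c}\,e,\qquad [X_{1b},X_{1c}]=[X_{2b},X_{2c}]=0.
\end{equation}
The centraliser of $e$ is $\g^\natural\oplus\m$, where $\g^\natural=\s\oplus\g'$. Here, $\s\cong\sltwo$ is generated by $X_{1\bar2}$ and $X_{2\bar1}$, while $\g'=\so(\CC^{I'})$ has rank $\ell-2$. We use primes for objects attached to $\g'$. In particular, $\n=\m\oplus\CC X_{1\bar2}\oplus\n'$. We also write $\m_-=t^{-1}\m[t^{-1}]$.

\subsection{Reduced currents}

\begin{lemma}\label{lem:inj}
The mode $e(-1)$ acts injectively on $M$.
\end{lemma}
\begin{proof}
This mode belongs to an $\sltwo$-triple whose semisimple element acts as $k-h(0)$ and whose raising operator acts locally nilpotently. A nonzero weight vector annihilated by $e(-1)$ would generate a finite-dimensional module for this triple. This is impossible, because the eigenvalues of $h(0)$ are integers and $k\notin\ZZ$.
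\end{proof}

Since $(\ad e(-1))^3=0$ on $\widehat\g$, the Ore localisation $M_e=M[e(-1)^{-1}]$ is a smooth $\widehat\g$-module \cite{Mat}. It contains $M$, by Lemma~\ref{lem:inj}. Write $e(z)=e_+(z)+e_-(z)$, where $e_-(z)$ collects the $e(n)$ with $n\ge0$. These modes act locally nilpotently on $M_e$, so
\begin{equation}
 e(z)^{-1}=\sum_{r\ge0}\bigl(-e_-(z)\bigr)^re_+(z)^{-r-1}
\end{equation}
is a field on $M_e$. It commutes with the currents of $\g^\natural\oplus\m$.

Let $P\subset V^k(\g)$ be the vertex subalgebra generated by these currents. As $e$ is central in $P$ and $N$, we may invert it to get vertex algebras $N_e\subset P_e$. By the theory of local systems of fields \cite{LiLoc}, $M_e$ is a $P_e$-module. Moreover, $\rho$ extends to a homomorphism of $N_e$-modules $\rho_e\colon N_e\to M_e$.

\begin{lemma}\label{lem:currents}
There are currents $\wt y\in P_e$, for $y\in\g^\natural$, with the following properties.
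\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item\label{it:level} They give commuting actions of $\widehat\s$, at level $k+\ell-\frac32$, and of $\widehat{\g'}$, at level $k+2$.
\item\label{it:comm} On $M_e$, they commute with $\m[t,t^{-1}]$, with $e(z)^{-1}$ and with $h[t]$.
\item\label{it:vac} If $w\in M_e$ and $\m[t]w=0$, then $\wt y(n)w=y(n)w$ for all $n\ge0$.
\item\label{it:explicit} For $b,c\in I'$ with $c\ne\bar b$, we have
\begin{equation}\label{eq:tilde}
 \wt X_{bc}=X_{bc}-e^{-1}(X_{1b}X_{2c}-X_{2b}X_{1c})\quad\text{and}\quad
 \wt X_{1\bar2}=X_{1\bar2}+\tfrac12e^{-1}\sum_{d\in I'}X_{1d}X_{1\bar d}.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Adjoin a square root of the central element $e$. The $\phi_X=e^{-1/2}X$, for $X\in\g_1$, are then symplectic bosons, and they are primary for the currents of $\g^\natural$. Let $J(y)$ be the usual current, quadratic in the $\phi_X$, that has the same operator product expansions with the $\phi_X$ as $y$. These currents have level $-\frac12\tr_{\g_1}(yy')$, see for example \cite{KW}. Being even in the $\phi_X$, they lie in the subalgebra generated by $\m$ and $e^{-1}$.

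Set $\wt y=y-J(y)$. This commutes with $e$ and the $\phi_X$, hence with $\m$ and the $J(y')$. The level of the $\wt y$ is therefore $k\,\frac12\tr(yy')+\frac12\tr_{\g_1}(yy')$. Since $\g_1\cong\CC^2\otimes\CC^{2\ell-3}$, this proves \ref{it:level}. Comparing brackets with $\g_1$, using \eqref{eq:bracket}, gives \ref{it:explicit}. If $\m[t]w=0$, then every field generated by $\m$ and $e^{-1}$ is regular on $w$, which gives \ref{it:vac}.

It remains to check commutation with $h(n)$. The commutator of $h(n)$ with $X(z)$ is $z^nX(z)$, for $X\in\g_1$. With $e(z)^{-1}$, it is $-2z^ne(z)^{-1}$, and with $y(z)$ it is zero. When $y$ is a root vector, $J(y)$ is $e^{-1}$ times a sum of products of two commuting currents of $\g_1$, so $h(n)$ commutes with $\wt y(z)$. The root vectors generate $\g^\natural$, so \ref{it:comm} follows.
\end{proof}

By \ref{it:vac}, $v$ is a highest-weight vector for the reduced currents. Its $\s$-weight is $a_1=\lambda_1-\lambda_2$ and its $\g'$-weight is $\lambda'=(\lambda_3,\dots,\lambda_\ell)$. We denote the modules that it generates under these currents by
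\begin{equation}
 M'=U(\widehat{\g'})v\quad\text{and}\quad \wt M=U(\widehat\s)M'.
\end{equation}
By \ref{it:comm}, $\wt M$ is annihilated by $\m[t]+th[t]$ and $h(0)$ acts on it as a scalar.

\subsection{Splitting off the Heisenberg algebra}

The next lemma only uses the brackets of $\CC h\oplus\m$. It therefore also holds when $\g_1=0$, that is for the Borel subalgebra of $\sltwo$.

\begin{lemma}\label{lem:split}
Let $\Omega$ be a subspace of a module for $h[t]\oplus\m[t,t^{-1}]$. Suppose that $\Omega$ is annihilated by $\m[t]+th[t]$ and that $h(0)$ acts on it as a scalar.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item\label{it:inv} Every vector of the induced module $U(\m_-)\otimes\Omega$ that is annihilated by $\m[t]+th[t]$ belongs to $\CC[e(-1)]\otimes\Omega$.
\item\label{it:tens} If each power of $e(-1)$ is injective on $\Omega$, then the action map from $U(\m_-)\otimes\Omega$ to the module is injective.
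\end{enumerate}
\end{lemma}
\begin{proof}
Take $w\notin\CC[e(-1)]\otimes\Omega$. Suppose first that $w$ involves modes of $\g_1$. Filter by the number of such modes and let $-n$ be the lowest index of a $\g_1$-mode in the leading term of $w$. For $X\in\g_1$, the mode $X(n-1)$ acts on this leading term as $e(-1)$ times a derivative with respect to the modes in $\g_1\otimes t^{-n}$. As the symplectic form on $\g_1$ is nondegenerate, the result is nonzero for some $X$.

Otherwise, $w$ is a polynomial in $e(-1),\dots,e(-n)$, with $n\ge2$ minimal. In this case, $h(n-1)w=2e(-1)\,\partial w/\partial e(-n)\ne0$. This proves \ref{it:inv}.

For \ref{it:tens}, grade $U(\m_-)$ by $\deg X(-n)=n-\frac12$, for $X\in\g_1$, and $\deg e(-n)=n-1$. The elements of $\m[t]+th[t]$ lower this degree and preserve the kernel. A nonzero kernel would therefore meet $\CC[e(-1)]\otimes\Omega$, by \ref{it:inv}. Separating $h(0)$-eigenvalues gives a nonzero $w\in\Omega$ with $e(-1)^rw=0$, a contradiction.
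\end{proof}

Put $H=U(\m_-)[e(-1)^{-1}]$. Lemma~\ref{lem:split}\ref{it:tens} shows that
\begin{equation}\label{eq:Msplit}
 H\otimes\wt M\longrightarrow M_e\quad\text{is injective.}
\end{equation}
There is a similar decomposition of $N_e$. Filter it by the number of modes of $\CC X_{1\bar2}\oplus\n'$. The fields generated by $\m$ and $e^{-1}$ preserve this filtration, so $\wt y(-n)$ and $y(-n)$ have the same leading term. The Poincar\'e--Birkhoff--Witt theorem thus gives
\begin{equation}\label{eq:Nsplit}
 N_e\cong H\otimes N^\s\otimes N',
\end{equation}
where $N^\s$ and $N'$ are the vertex subalgebras freely generated by $\wt X_{1\bar2}$ and by the $\wt y$, $y\in\n'$, respectively.

Define $\wt Z_1=\wt X_{1\bar2}\in N^\s$ and, for $2\le i\le m$, let $\wt Z_i=Z'_{i-1}\in N'$ be the Pfaffian vector of $\g'$. These are central in $N_e$.

\begin{proposition}\label{prop:cascade}
We have $Z_i=c_i\,e^{r_i}\wt Z_i$, where $r_i=\frac12\mu_i(h)\in\{1,2\}$ and $c_i\in\CC^\times$.
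\end{proposition}
\begin{proof}
We show, by induction on $\ell\ge1$, that the vectors of $N$ with $\h$-weight $\mu_i$ that are annihilated by $\n[t]+t\h[t]$ span a space of dimension one. The stated formula will be obtained along the way. For $\ell=1$, the vectors of weight $\mu_1$ are spanned by the $X_{10}(-n)\vac$, and annihilation by $t\h[t]$ forces $n=1$.

Let $\ell\ge2$ and let $Z$ be such a vector. We apply the preceding constructions with $M=V^k(\g)$. For large $r$, the vector $e(-1)^rZ$ lies in $U(\m_-)\otimes N^\s\otimes N'$ and is still annihilated by $\m[t]+th[t]$. By Lemma~\ref{lem:split}\ref{it:inv} and a comparison of $h(0)$-eigenvalues, $Z=e^{r_i}\wt Z$ for some $\wt Z\in N^\s\otimes N'$. By Lemma~\ref{lem:currents}\ref{it:vac}, $\wt Z$ satisfies the same annihilation conditions for the reduced currents, and its weight is the restriction of $\mu_i$.

If $i=1$, this restriction is the positive root of $\s$. So $\wt Z$ is a multiple of $\wt X_{1\bar2}$, as in the case $\ell=1$. If $i\ge2$, it vanishes on the Cartan subalgebra of $\s$ and equals $\mu'_{i-1}$ on that of $\g'$. Then $\wt Z\in N'$ and it is a multiple of $Z'_{i-1}$, by induction. Finally, $Z_i$ is such a vector by Lemma~\ref{lem:central}, and it is nonzero because $F_i\ne0$.
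\end{proof}

\subsection{Descent of the null field}

\begin{proposition}\label{prop:descent}
Suppose that $Q(z)^{j+1}=0$ on $M$. Then $\wt X_{1\bar2}(z)^{j+1}=0$ on $M_e$. If $\ell\ge3$, then also $Q'(z)^{j+1}=0$ on $M'$, where $Q'(z)$ is formed from the reduced currents of $\g'$.
\end{proposition}
\begin{proof}
By \eqref{eq:tilde}, $Q(z)=2e(z)\wt X_{1\bar2}(z)$. As $Q(z)$ commutes with $e(-1)$, its $(j+1)$-th power vanishes on $M_e$. This gives the first assertion.

Now let $\ell\ge3$ and consider
\[
 Q_3(z)=\sum_{c\ne3,\bar3}X_{3c}(z)X_{3\bar c}(z).
\]
This is the image of $Q(z)$ under an element of $\mathrm{SO}_{2\ell+1}$. The annihilator of $M$ in $V^k(\g)$ is an ideal, hence is stable under this group, so $Q_3(z)^{j+1}=0$ on $M$. The commuting elements $X_{3c}$ span an orthogonal representation of $\CC e$ and are orthogonal to $e$. Thus $Q_3(z)$ commutes with $e(-1)$ and $Q_3(z)^{j+1}=0$ on $M_e$.

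Put $\beta_a=X_{a3}$, for $a=1,2$, and define
\[
 K=\{w\in M_e:\beta_a(n)w=0\text{ for }a=1,2,\ n\ge0\},\qquad
 \ol K=K\Big/\sum_{a,\ n<0}\beta_a(n)K.
\]
Every field that commutes with both $\beta_a(z)$ acts on $\ol K$, and the $\beta_a(z)$ themselves act as zero. Such fields include $e(z)^{-1}$, the $X_{3c}(z)$ with $c\ne\bar3$, and the $X_{1b}(z)$ and $X_{2b}(z)$ with $b\in I'\setminus\{3,\bar3\}$. For these $b$, \eqref{eq:tilde} shows that $\wt X_{3b}(z)=X_{3b}(z)$ on $\ol K$. The terms of $Q_3(z)$ with $c\in\{1,2,\bar1,\bar2\}$ contain a factor $\beta_a(z)$. Therefore $Q_3(z)=Q'(z)$ on $\ol K$, and so $Q'(z)^{j+1}=0$ on $\ol K$.

Since $M'\subset K$, it suffices to show that $M'\to\ol K$ is injective. The fields $\gamma_1=-e^{-1}X_{2\bar3}$ and $\gamma_2=e^{-1}X_{1\bar3}$ commute with one another and satisfy $[\beta_a(n),\gamma_{a'}(n')]=\delta_{aa'}\delta_{n+n',-1}$. Their nonnegative modes annihilate $M'$, because $\m[t]$ does.

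These modes also act locally nilpotently on $M_e$. To see this, give $v$ degree $0$ and give $X(n)$ degree $-n-\frac r2$, for $X\in\g_r$. Then $M$ is nonnegatively graded. So is $M_e$, as $e(-1)$ has degree $0$, and $\gamma_a(n)$ has degree $-n-\frac12$.

Suppose that $w\in M'$ is a finite sum $\sum\beta_a(-n-1)w_{a,n}$, with $n\ge0$. The finitely many $\beta_a(-n-1)$ that appear generate a Weyl algebra together with the corresponding $\gamma_a(n)$. By local nilpotence, $M_e$ is the tensor product of the polynomial algebra in these $\beta_a(-n-1)$ with the joint kernel of these $\gamma_a(n)$. The vector $w$ lies in this kernel but has zero constant term. Hence $w=0$.
\end{proof}

\section{Presentations and characters}\label{sec:main}

We can now prove \ref{M1}. For the induction, it is important that $M$ is not required to be irreducible.

\begin{theorem}\label{thm:main}
Let $k=j-\ell+\frac32$, with $j\in\NN$, and suppose that $Q(z)^{j+1}=0$ on $M$. Then $0\le a_i\le j_i$ for all $i$, and
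\begin{equation}
 \ker\rho=\ida_\lambda N,\qquad\text{where}\quad \ida_\lambda=\sum_{i=1}^m\ida_{j_i,a_i}(Z_i)\subset\CC[Z_{i,n}].
\end{equation}
In particular, this holds for every irreducible ordinary $L_k(\so_{2\ell+1})$-module with $\ell\ge2$.
\end{theorem}
\begin{proof}
The last assertion follows from the others and Theorem~\ref{thm:perse}. We argue by induction on $\ell$, with $j$ fixed. There is nothing to prove for $\ell=0$. For $\ell=1$, the module $M$ has $\widehat{\mathfrak{sl}}_2$-level $2j+1$ and highest weight $2\lambda_1$, and it satisfies $X_{10}(z)^{2j+2}=0$. The result is then Theorem~\ref{thm:FS}.

Let $\ell\ge2$. By Lemma~\ref{lem:currents}\ref{it:level}, the reduced currents of $\s$ have level $j$ and those of $\g'$ have level $k+2=j-(\ell-2)+\frac32$. By Proposition~\ref{prop:descent}, the induction hypothesis applies to $M'$, and $\wt M$ is a direct sum of irreducible integrable $\widehat\s$-modules. Now $\wt M$ is generated by $M'$, which consists of highest-weight vectors for $\widehat\s$ of weight $a_1$. Hence $0\le a_1\le j$ and $\wt M\cong L_{j,a_1}\otimes M'$.

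Combining this with \eqref{eq:Msplit} and \eqref{eq:Nsplit}, we may factor $\rho_e$ as
\begin{equation}\label{eq:factor}
 N_e\cong H\otimes N^\s\otimes N'\xrightarrow{\ \mathrm{id}\otimes\rho^\s\otimes\rho'\ }H\otimes L_{j,a_1}\otimes M'\hookrightarrow M_e.
\end{equation}
Here, $\rho^\s$ and $\rho'$ are the maps defining the principal subspaces of $L_{j,a_1}$ and $M'$. Their kernels are given by Theorem~\ref{thm:FS} and the induction hypothesis. The data \eqref{eq:data} for $\g'$ and the index $i-1$ give the same $j_i$ and $a_i$ as those for $\g$ and the index $i$. We therefore have $0\le a_i\le j_i$ for all $i$, and
\[
 \ker\rho_e=\sum_{i=1}^m\ida_{j_i,a_i}(\wt Z_i)\,N_e.
\]
On $N_e$, the field $e(z)$ is a power series with central coefficients and invertible constant term. Proposition~\ref{prop:cascade} gives $Z_i(z)=c_ie(z)^{r_i}\wt Z_i(z)$, so $\ida_{j_i,a_i}(\wt Z_i)N_e=\ida_{j_i,a_i}(Z_i)N_e$. Thus $\ker\rho_e=\ida_\lambda N_e$.

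As $M$ embeds in $M_e$, we conclude that $\ker\rho=N\cap\ida_\lambda N_e$. Finally, Proposition~\ref{prop:free} shows that $N/\ida_\lambda N$ is free over $\CC[e(-1)]$. In particular, it has no $e(-1)$-torsion, which means that $N\cap\ida_\lambda N_e=\ida_\lambda N$.
\end{proof}

We grade $W(\lambda)=\rho(N)$ by conformal weight and $\h$-weight, normalising its character so that $v$ contributes $1$. We also give it the image of the Poincar\'e--Birkhoff--Witt filtration of $N$.

\begin{corollary}\label{cor:char}
Let $\ell\ge2$ and $k=j-\ell+\frac32$, with $j\in\NN$. Let $W(\lambda)$ be the principal subspace of an irreducible ordinary $L_k(\so_{2\ell+1})$-module.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item\label{it:gr} The associated graded of $W(\lambda)$ is the quotient of $S$ by the ideals $\ida_{j_i,a_i}\bigl(\sum_nF_{i,n}z^n\bigr)$, for $i=1,\dots,m$.
\item\label{it:cf} The vertex algebra $W(0)$ is classically free. Its $C_2$-algebra is the complete intersection
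\[
 S(\n)\big/\bigl(F_1^{j_1+1},\dots,F_m^{j_m+1}\bigr).
\]
\item\label{it:ch} The character is
\begin{equation}\label{eq:char}
 \ch W(\lambda)=\frac{\prod_{i=1}^m(q^{d_i}\ee^{\mu_i};q)_\infty\;G_{j_i,a_i}(q^{d_i-1}\ee^{\mu_i};q)}{\prod_{\alpha>0}(q\ee^\alpha;q)_\infty},
\end{equation}
where $\alpha$ runs over the positive roots.
\end{enumerate}
\end{corollary}
\begin{proof}
Give $e(-1)$ degree $1$ and $Z_{i,n}$ degree $d_i$. By Proposition~\ref{prop:free}, $N$ is a direct sum of shifted copies of $\CC[e(-1),Z_{i,n}]$, as a filtered module. The ideal $\ida_\lambda$ is homogeneous for this degree. Taking the quotient by it therefore commutes with passing to the associated graded, which proves \ref{it:gr}.

On the subspace of $N$ of conformal weight $\Delta$, the $p$-th term of Li's filtration is spanned by the monomials with at most $\Delta-p$ modes. The two filtrations of $W(0)$ therefore have the same associated graded. When $\lambda=0$, the ideal in \ref{it:gr} is generated by the $(F_i^{j_i+1})_{(n)}$. The quotient is then, by definition, the arc algebra of $S(\n)/(F_1^{j_1+1},\dots,F_m^{j_m+1})$, and the latter is its part of Li degree zero. The $F_i$ form a regular sequence by the proof of Proposition~\ref{prop:free}, hence so do their powers. This proves \ref{it:cf}.

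By freeness, $\ch W(\lambda)$ is obtained from $\ch N=\prod_{\alpha>0}(q\ee^\alpha;q)_\infty^{-1}$ by replacing, for each $i$, the Hilbert series of $\CC[Z_{i,0},Z_{i,1},\dots]$ with that of its quotient by $\ida_{j_i,a_i}(Z_i)$. Since $Z_{i,n}$ is counted by $q^{d_i+n}\ee^{\mu_i}$, Theorem~\ref{thm:FS} gives \ref{it:ch}.
\end{proof}

It only remains to deal with the other nonintegral levels.

\begin{proposition}\label{prop:generic}
If $k\notin\ZZ$ and $k+\ell-\frac32\notin\NN$, then $\rho\colon N\to M$ is injective.
\end{proposition}
\begin{proof}
Consider first an $\widehat{\mathfrak{sl}}_2$-module of level $\kappa\notin\NN$ and a subspace $\Omega$ of highest-weight vectors of weight $a\in\NN$. As $\kappa-a\notin\NN$, every power of $E(-1)$ is injective on $\Omega$. By Lemma~\ref{lem:split}\ref{it:tens}, with $\g_1=0$, the action map on $\CC[E(-1),E(-2),\dots]\otimes\Omega$ is injective.

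This proves the proposition for $\ell=1$, where the hypotheses say that $\kappa=2k\notin\NN$, and the case $\ell=0$ is trivial. For $\ell\ge2$, we take $\kappa=k+\ell-\frac32$ and $\Omega=M'$ to see that $N^\s\otimes M'\to\wt M$ is injective. The hypotheses are inherited by $M'$, so $\rho'$ is injective by induction. Now \eqref{eq:Msplit} and \eqref{eq:Nsplit} show that $\rho_e$ is injective.
\end{proof}

\section{Examples}\label{sec:ex}

We finish by specialising \eqref{eq:char}, setting every $\ee^\alpha$ to $1$. The Andrews--Gordon identities \cite{And} give
\begin{equation}
 G_{j,0}(q;q)=A_{2j+3}(q),\qquad\text{where}\quad
 A_r(q)=\prod_{\substack{n\ge1\\ n\not\equiv0,\pm1\ (\mathrm{mod}\ r)}}\frac1{1-q^n}.
\end{equation}

\subsection{Ranks two and three}

For $\ell=2$, there is a single relation and we obtain
\[
 \ch W(0)=\frac{A_{2j+3}(q)}{(1-q)\,(q;q)_\infty^3}.
\]
This agrees with the formula of Li and Milas \cite{LM} for $\mathfrak{sp}_4\cong\so_5$.

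For $\ell=3$ and $k=j-\frac32$, both invariants are quadratic:
\[
 F_1=X_{10}^2+2X_{12}X_{1\bar2}+2X_{13}X_{1\bar3},\qquad
 F_2=X_{23}X_{10}-X_{13}X_{20}+X_{12}X_{30}.
\]
The $C_2$-algebra of $W(0)$ is $S(\n)/(F_1^{j+1},F_2^{2j+2})$ and the character is again an infinite product, now involving two different moduli:
\begin{equation}
 \ch W(0)=\frac{A_{2j+3}(q)\,A_{4j+5}(q)}{(1-q)^2\,(q;q)_\infty^7}.
\end{equation}
At level $-\frac32$, the first Andrews--Gordon factor is $1$ and the second is a Rogers--Ramanujan product.

\subsection{The lowest level in even rank}

Take $\ell=2m$ and $j=0$, so that $k=\frac32-\ell$. All the $j_i$ vanish, so the relations are simply $Z_i(z)=0$. These have conformal weights $2,4,\dots,\ell$, and
\begin{equation}
 \ch W(0)=\frac1{(q;q)_\infty^{\ell^2-m}\prod_{i=1}^m(q;q)_{2i-1}}.
\end{equation}

\begin{remark}
The proof of Theorem~\ref{thm:main} only uses the single null field $Q(z)^{j+1}$. Nevertheless, Corollary~\ref{cor:char}\ref{it:cf} shows that $\lceil\ell/2\rceil$ relations are needed to present the $C_2$-algebra of $W(0)$. For $\ell\ge3$, the singular vector therefore does not generate the relations of the principal subspace as an ideal of $N$, even though it belongs to $N$.
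\end{remark}

\end{document}
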